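\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{The largest exit time of a diffusion with incompressible drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau^u$ be the expected exit time from a bounded domain $\Omega\subset\R^n$ of a diffusion with incompressible drift $u$. Iyer, Novikov, Ryzhik and Zlato\v s proved that some drift increases $\|\tau^u\|_\infty$ if $\Omega$ is a simply connected planar domain other than a disc. We extend this to every dimension, every topology and every $L^p$ norm with $p>1$. We then determine the size of the effect. For $n\ge3$, the supremum of $\|\tau^u\|_\infty$ over all incompressible drifts equals the squared norm of the embedding of $H^1_0(\Omega)$ into the Lorentz space $L^{2,1}(\Omega)$. In simply connected planar domains the same holds with the embedding restricted to functions with connected super-level sets. As a consequence, stirring can increase the exit time by an arbitrarily large factor: on long cylinders the supremum grows like the logarithm of the length, and we find the exact constant.
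\end{abstract}
\maketitle

\section{Introduction}

Stirring usually helps diffusion. An incompressible flow cannot lower the effective diffusivity \cite{FP} or the principal Dirichlet eigenvalue \cite{BHN}, and suitable strong flows make relaxation to equilibrium arbitrarily fast \cite{CKRZ}.

Pointwise quantities behave differently. Let $\lambda_*(u)$ be the supremum of those $\lambda$ for which the explosion problem
\begin{equation}\label{expl}
-\Delta\phi+u\cdot\nabla\phi=\lambda e^\phi\ \text{ in }\Omega,\qquad \phi=0\ \text{ on }\partial\Omega
\end{equation}
has a bounded solution. Computations in \cite{KBJS} indicated that stirring can lower $\lambda_*$ in a long rectangle, although in a fixed domain $\lambda_*(u)$ stays bounded away from zero \cite{BKNR}. This led Iyer, Novikov, Ryzhik and Zlato\v s \cite{INRZ} to the problem
\begin{equation}\label{exit}
-\Delta\tau^u+u\cdot\nabla\tau^u=1\ \text{ in }\Omega,\qquad \tau^u=0\ \text{ on }\partial\Omega,
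\end{equation}
whose solution is the expected exit time from $\Omega$ of the process $dX_t=-u(X_t)\,dt+\sqrt2\,dB_t$. Their main theorem says that if $\Omega\subset\R^2$ is a bounded simply connected $C^1$ domain and not a disc, then $\|\tau^u\|_\infty>\|\tau^0\|_\infty$ for some incompressible $u$. They also showed that on a ball no such flow increases any $L^p$ norm of the exit time. More recently, Guo and Gordon \cite{GG} constructed planar flows of small amplitude which shift the explosion threshold in either direction.

The main theorem of \cite{INRZ} rests on stream functions and Freidlin--Wentzell averaging, and it does not say how large the increase can be. In this paper we remove the restrictions on dimension and topology, and we compute the largest possible increase.

Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded domain, that is, a bounded connected open set. Let $\U(\Omega)$ be the space of bounded divergence free vector fields on $\Omega$, and let $\U_c(\Omega)$ consist of the smooth compactly supported ones. We solve \eqref{exit} in $H^1_0(\Omega)$. We call $\Omega$ \emph{regular} if $\tau^0$ tends to zero at each boundary point. All Lipschitz domains and all simply connected planar domains are regular.

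\begin{theorem}\label{T1}
Let $\Omega\subset\R^n$ be a bounded regular domain which is not a ball, and let $1<p\le\infty$. Then there is $v\in\U_c(\Omega)$ such that
\[
\|\tau^{\eps v}\|_{L^p(\Omega)}>\|\tau^0\|_{L^p(\Omega)}\qquad\text{for all sufficiently small }\eps>0.
\]
\end{theorem}

\begin{remark}
Thus, except on balls, the zero flow is not even a local maximizer. The exponent $p=1$ has to be excluded, since $\|\tau^u\|_1\le\|\tau^0\|_1$ in every domain (see, e.g., \cite{MDTY}). Some boundary assumption is also needed, since removing a point from a ball does not change $\tau^u$.
\end{remark}

Our main result evaluates
\[
S(\Omega)=\sup_{u\in\U(\Omega)}\|\tau^u\|_{L^\infty(\Omega)}.
\]
Write $\mu_w(t)=|\{|w|>t\}|$, and set
\begin{equation}\label{Lambda}
N(w)=\int_0^\infty\mu_w(t)^{1/2}\,dt,\qquad
\Lambda(\Omega)=\sup_{0\ne w\in H^1_0(\Omega)}\frac{N(w)^2}{\|\nabla w\|_2^2}.
\end{equation}
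Here $N$ is the norm of the Lorentz space $L^{2,1}$. Let $\Lambda_{\rm con}(\Omega)$ be the same supremum taken only over nonnegative $w\in H^1_0(\Omega)\cap C(\Omega)$ for which all the sets $\{w>t\}$, $t>0$, are connected.

\begin{theorem}\label{T2}
Every bounded domain $\Omega\subset\R^n$ satisfies $S(\Omega)\le\Lambda_{\rm con}(\Omega)\le\Lambda(\Omega)$. Moreover:
\begin{enumerate}
\item if $n\ge3$, then $S(\Omega)=\Lambda(\Omega)$;
\item if $n=2$ and $\Omega$ is simply connected, then $S(\Omega)=\Lambda_{\rm con}(\Omega)$.
\end{enumerate}
In both cases $S(\Omega)$ is approached by flows in $\U_c(\Omega)$.
\end{theorem}

\begin{remark}
In these two cases the supremum is therefore the same for the $C^1$ flows tangential to $\partial\Omega$ used in \cite{INRZ}. For $n\ge3$ we also obtain a formula for $\sup_u\|\tau^u\|_p$ for each finite $p\geq 1$; see \eqref{Lp}. The connectedness condition in (2) cannot be dropped, as we show after the proof.
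\end{remark}

With this formula, lower bounds for $S$ require only a test function. Let $\lambda_1$ denote the principal Dirichlet eigenvalue of $-\Delta$.

\begin{theorem}\label{T3}
There is a constant $C_n$ such that every bounded domain $\Omega\subset\R^n$ satisfies
\begin{equation}\label{logbound}
S(\Omega)\le\frac{\log_+\bigl(\lambda_1(\Omega)^{n/2}|\Omega|\bigr)+C_n}{4\lambda_1(\Omega)}.
\end{equation}
The logarithm and the constant $4$ are sharp in each dimension. Indeed, if $\omega\subset\R^{n-1}$ is a bounded domain and $\Omega_L=(-L,L)\times\omega$, then
\begin{equation}\label{cyl}
S(\Omega_L)=\frac{\log L}{4\lambda_1(\omega)}+O(1)\qquad\text{as }L\to\infty.
\end{equation}
\end{theorem}

Without a flow there is no logarithm: by \cite{vdBC},
\begin{equation}\label{vdb}
1\le\lambda_1(\Omega)\|\tau^0\|_\infty\le4+3n\log2 .
\end{equation}
Hence $S(\Omega)/\|\tau^0\|_\infty$ is unbounded, even among convex domains.

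\begin{remark}
Theorem~\ref{T3} gives the order of magnitude of the effect seen in \cite{KBJS}, once one optimizes over flows. It is known that
\[
e^{-1}\le\lambda_*(u)\|\tau^u\|_\infty\le1
\]
(see \cite{AT,BKNR}). Indeed, $\tau^u/\|\tau^u\|_\infty$ is a supersolution of \eqref{expl} when $e\lambda\|\tau^u\|_\infty\le1$, and the maximum principle gives $\lambda\tau^u\le1-e^{-\phi}$ for any solution $\phi$. So on $(-L,L)\times(0,1)$, where $\lambda_*(0)\ge8/e$, we have
\[
\frac{4\pi^2+o(1)}{e\log L}\le\inf_u\lambda_*(u)\le\frac{4\pi^2+o(1)}{\log L}.
\]
\end{remark}

A nonlocal equation for optimal planar stream functions was derived in \cite{INRZ}, and its solvability was left open. The extremals of \eqref{Lambda} solve a weak form of it in every bounded domain. In rectangles, ellipses and other doubly Steiner symmetric domains we obtain a solution which is smooth and free of critical points away from its maximum. We do not determine $S(\Omega)$ for general multiply connected planar domains, nor whether some flow attains it.

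Section~\ref{proofs} contains the proofs of the three theorems, except for the construction of nearly optimal flows, Proposition~\ref{P}. The extremals of \eqref{Lambda} are studied in Section~\ref{max}, and Proposition~\ref{P} is proved in Section~\ref{constr}.

\section{Proofs of the main results}\label{proofs}

Let $\Lop_u=-\Delta+u\cdot\nabla$, let $\G$ be the inverse of the Dirichlet Laplacian $-\Delta$, and give $H^1_0$ the norm $\|\nabla\cdot\|_2$. If $u\in\U(\Omega)$, then $\int u\cdot\nabla\zeta=0$ for all $\zeta\in W^{1,1}_0(\Omega)$. Hence $u\cdot\nabla$ is skew-symmetric on $H^1_0(\Omega)$, and
\begin{equation}\label{coerc}
\|\nabla\phi\|_2\le\|\Lop_u\phi\|_{H^{-1}}\qquad\text{for }\phi\in H^1_0(\Omega),
\end{equation}
regardless of the size of $u$. By standard elliptic theory \cite{GT}, $\tau^u$ is bounded, positive and $C^1$ in $\Omega$.

We will also use the following fact. If $\theta$ is smooth on an open set $D$ and $\eta\in H^1_{\rm loc}(D)$, then
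\begin{equation}\label{wedge}
\int_D\eta\,v\cdot\nabla\theta=0\ \text{ for all }v\in\U_c(D)
\quad\Longrightarrow\quad\nabla\eta\wedge\nabla\theta=0\ \text{ a.e.\ in }D.
\end{equation}
To see this, take $v=(\partial_j\chi)e_i-(\partial_i\chi)e_j$ with $\chi\in C_c^\infty(D)$. The integral then equals $\int\chi(\partial_i\eta\,\partial_j\theta-\partial_j\eta\,\partial_i\theta)$.

\subsection{Proof of Theorem~\ref{T1}}

We expand in the amplitude of the flow; compare the use of weak flows in \cite{GG}. The first order term will suffice unless $\Omega$ is a spherical shell and $p<\infty$.

Write $\tau=\tau^0$. For $v\in\U_c(\Omega)$, the operator $T\phi=-\G\,\nabla\cdot(v\phi)$ is bounded from $L^\infty$ to $L^\infty\cap H^1_0$ \cite[Theorem 8.16]{GT}. Since $\tau^{\eps v}=\tau+\eps T\tau^{\eps v}$, we have
\begin{equation}\label{expand}
\tau^{\eps v}=\tau+\eps T\tau+\eps^2T^2\tau+O(\eps^3)\qquad\text{in }L^\infty(\Omega).
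\end{equation}
If $p<\infty$, let $D=\Omega$, $g(t)=t^{p-1}$ and $z=\G(\tau^{p-1})$. Convexity of $t^p$, \eqref{expand} and integration by parts give
\begin{equation}\label{varp}
\frac1p\int\bigl((\tau^{\eps v})^p-\tau^p\bigr)\ge
-\eps\int z\,v\cdot\nabla\tau-\eps^2\int(v\cdot\nabla z)\,\G(v\cdot\nabla\tau)+O(\eps^3).
\end{equation}
If $p=\infty$, let $x_0\in\Omega$ be a maximum point of $\tau$, let $D=\Omega\setminus\{x_0\}$ and $g=0$, and let $z$ be the Green function with pole $x_0$. Evaluating \eqref{expand} at $x_0$ gives
\[
\|\tau^{\eps v}\|_\infty-\|\tau\|_\infty\ge-\eps\int z\,v\cdot\nabla\tau+O(\eps^2).
\]
In both cases $z$ is smooth in $D$ and $-\Delta z=g(\tau)$ there. If $\int z\,v\cdot\nabla\tau\ne0$ for some $v\in\U_c(D)$, then $v$ or $-v$ is the desired flow. We may therefore assume that these integrals all vanish. By \eqref{wedge}, $\nabla z\wedge\nabla\tau=0$ in $D$.

\begin{lemma}\label{radial}
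If $\nabla z\wedge\nabla\tau=0$ in $D$, then $\Omega$ is a ball or a spherical shell.
\end{lemma}

\begin{proof}
Near a point where $\nabla\tau\ne0$ we can write $z=f(\tau)$ with $f$ smooth, and then
\[
f''(\tau)|\nabla\tau|^2=f'(\tau)-g(\tau).
\]
Suppose that $f''\equiv0$, so that $g=f'$ is constant on an interval. This is false for $1<p<\infty$. For $p=\infty$ it makes the harmonic function $z$ constant on an open set, hence on $D$, which is also false. Thus $|\nabla\tau|^2$ is a smooth function of $\tau$ on some open set. As $\tau$ is real analytic, $\nabla|\nabla\tau|^2\wedge\nabla\tau=0$ throughout $\Omega$.

Let $\Sigma$ be a component of $\{\tau=h\}$, where $h\in(0,\max\tau)$ is a regular value. It is compact because $\Omega$ is regular. A neighborhood of $\Sigma$ is foliated by connected level surfaces of $\tau$, so $|\nabla\tau|=\gamma(\tau)$ there for a smooth $\gamma>0$. Therefore
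\[
\nabla\cdot\frac{\nabla\tau}{|\nabla\tau|}=-\frac1{\gamma(\tau)}-\gamma'(\tau),
\]
and $\Sigma$ is a compact connected embedded hypersurface of constant mean curvature. By Alexandrov's theorem \cite{Al} it is a sphere, which we center at the origin.

Both $\tau$ and its normal derivative are constant on $\Sigma$. Let $R(|x|)$ be the radial solution of $-\Delta R=1$ in $\R^n\setminus\{0\}$ with the same Cauchy data. Uniqueness for the analytic Cauchy problem and analytic continuation give $\tau=R(|x|)$ in the connected set $\Omega\setminus\{0\}$. This set thus lies in $\{r_1<|x|<r_2\}$, where $(r_1,r_2)$ is a component of $\{R>0\}$. Since $\tau$ tends to zero at $\partial\Omega$, the two sets coincide. If $r_1>0$, then $\Omega$ is a shell. If $r_1=0$, it is a ball, because a punctured ball is not regular.
\end{proof}

It remains to treat $\Omega=\{r_1<|x|<r_2\}$ with $r_1>0$. Here $p=\infty$ cannot occur, since $\nabla z\wedge\nabla\tau=0$ would make the Green function radial. So $p<\infty$, and $\tau$ and $z$ are functions of $r=|x|$. Both $r^{n-1}\tau'$ and $r^{n-1}z'$ are strictly decreasing, and each has exactly one zero.

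\begin{lemma}\label{shell}
The zeros of $\tau'$ and $z'$ are different.
\end{lemma}

\begin{proof}
Suppose both equal $r_0$, and let $M=\tau(r_0)$. For $0<h<M$, let $r_-(h)<r_0<r_+(h)$ be the solutions of $\tau(r)=h$, and put $m_\pm=|r_\pm^n-r_0^n|/n$. From $r^{n-1}\tau'=(r_0^n-r^n)/n$ we get $|r_\pm'|=r_\pm^{n-1}/m_\pm$, and hence
\[
m_\pm(h)^2=2\int_h^Mr_\pm(t)^{2n-2}\,dt .
\]
As $r_+$ is strictly decreasing and $r_-$ is strictly increasing,
\[
-(\log m_+^2)'(h)>\frac1{M-h}>-(\log m_-^2)'(h).
\]
It follows that $m_+(t)/m_+(h)<m_-(t)/m_-(h)$ for $h<t<M$.

The equation for $z$ and $z'(r_0)=0$ give $r_\pm^{n-1}|z'(r_\pm)|=-\int_h^Mt^{p-1}m_\pm'(t)\,dt$. After an integration by parts this becomes
\[
\frac d{dh}z(r_\pm(h))=h^{p-1}+(p-1)\int_h^Mt^{p-2}\,\frac{m_\pm(t)}{m_\pm(h)}\,dt .
\]
The right side is strictly smaller for the sign $+$ than for the sign $-$. But for both signs the left side has integral $z(r_0)$ over $(0,M)$, a contradiction.
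\end{proof}

Between the two zeros, $\tau'$ and $z'$ have constant and opposite signs. Choose a smooth $\beta\ge0$, $\beta\not\equiv0$, compactly supported in that interval, and let
\[
v_i=\sum_j\partial_j\bigl[\beta(r)(\delta_{i1}x_j-\delta_{j1}x_i)\bigr].
\]
The bracket is skew-symmetric, so $v\in\U_c(\Omega)$. Also $v\cdot x=(n-1)\beta(r)x_1$. Thus $v\cdot\nabla\tau$ and $v\cdot\nabla z$ are odd in $x_1$ and have opposite signs in $\Omega\cap\{x_1>0\}$. The function $\G(v\cdot\nabla\tau)$ is odd too, and by the strong maximum principle it has strictly the sign of $v\cdot\nabla\tau$ in this half shell. So in \eqref{varp} the coefficient of $\eps$ is zero and that of $\eps^2$ is positive. This proves Theorem~\ref{T1}. \qed

\subsection{Proof of Theorem~\ref{T2}}

We treat a family of functionals at once. Call $K:[0,\infty)\to[0,\infty)$ a \emph{weight} if it is nondecreasing, left continuous, and vanishes exactly at $0$. Then $\widehat K(s)=\sqrt{sK(s)}$ is also a weight. Define
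\begin{gather*}
E_K(w)=\int_0^\infty K(\mu_w(t))\,dt,\\
S_K(\Omega)=\sup_{u\in\U_c(\Omega)}E_K(\tau^u),\qquad
\Lambda_K(\Omega)=\sup_{0\ne w\in H^1_0(\Omega)}\frac{E_{\widehat K}(w)^2}{\|\nabla w\|_2^2}.
\end{gather*}
For $K=\mathbf 1_{(0,\infty)}$ we have $E_K=\|\cdot\|_\infty$, $E_{\widehat K}=N$ and $\Lambda_K=\Lambda$.

If $w_k\to w$ in $L^2$, then $\mu_w(t)\le\liminf\mu_{w_k}(t)$ for every $t$. By Fatou's lemma, $E_K$ is lower semicontinuous on $L^2$. In particular, nonnegative $w\in C_c^\infty(\Omega)$ suffice in the definition of $\Lambda_K$. Extending flows by zero and using the maximum principle, we also see that $S_K(\Omega')\le S_K(\Omega)$ when $\Omega'\subset\Omega$.

\smallskip
\emph{The upper bounds.} Let $u\in\U(\Omega)$ and $\tau=\tau^u$. For a bounded Borel function $g$, let $f(t)=\int_0^tg$. Testing \eqref{exit} with $f(\tau)$ shows that $\theta=\tau$ satisfies
\begin{equation}\label{flux}
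\int_\Omega g(\theta)|\nabla\theta|^2=\int_\Omega f(\theta)=\int_0^\infty g(h)\mu_\theta(h)\,dh .
\end{equation}
This is the integrated form of the flux identity used in \cite{INRZ}. Fix $0<M<\|\theta\|_\infty$ and set
\begin{equation}\label{repar}
w=F(\theta),\qquad F(t)=\int_0^{\min(t,M)}\Bigl(\frac{K(\mu_\theta(h))}{\mu_\theta(h)}\Bigr)^{1/2}dh .
\end{equation}
The function $F$ is Lipschitz, so $w\in H^1_0(\Omega)$. By \eqref{flux} with $g=(F')^2$, and by the substitution $t=F(h)$,
\[
\|\nabla w\|_2^2=\int_0^MK(\mu_\theta)\,dh,\qquad
E_{\widehat K}(w)=\int_0^M\widehat K(\mu_\theta)F'\,dh=\int_0^MK(\mu_\theta)\,dh .
\]
Letting $M\uparrow\|\theta\|_\infty$ we obtain
\begin{equation}\label{upper}
E_K(\tau^u)\le\Lambda_K(\Omega)\qquad\text{for all }u\in\U(\Omega).
\end{equation}

To get the bound by $\Lambda_{\rm con}$, we cut off all peaks of $\tau$ but one. Fix $x_0\in\Omega$ and let
\[
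\theta(x)=\sup_\gamma\min_\gamma\tau,
\]
where $\gamma$ runs over paths in $\Omega$ from $x_0$ to $x$. Then $0\le\theta\le\tau$ and $\|\theta\|_\infty=\tau(x_0)$. For $h<\tau(x_0)$, the set $\{\theta>h\}$ is the component of $\{\tau>h\}$ containing $x_0$. If the segment $[x,y]$ lies in $\Omega$, then
\[
\theta(y)\ge\min\Bigl(\theta(x),\min_{[x,y]}\tau\Bigr)\ge\theta(x)-\operatorname*{osc}_{[x,y]}\tau .
\]
So $\theta$ is locally Lipschitz, and the first inequality shows that it is locally constant on the open set $\{\theta<\tau\}$. Hence $\nabla\theta=\mathbf 1_{\{\theta=\tau\}}\nabla\tau$ a.e., and $\theta\in H^1_0(\Omega)$. Moreover,
\[
\int f(\theta)\,u\cdot\nabla\tau=-\int\tau g(\theta)\,u\cdot\nabla\theta=-\int\theta g(\theta)\,u\cdot\nabla\theta=0 .
\]
Testing \eqref{exit} with $f(\theta)$ therefore gives \eqref{flux} for this $\theta$ as well. The function $w$ in \eqref{repar} is now continuous and has connected super-level sets. With $K=\mathbf 1_{(0,\infty)}$ we conclude that $\tau(x_0)\le\Lambda_{\rm con}(\Omega)$. Thus $S(\Omega)\le\Lambda_{\rm con}(\Omega)$.

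\smallskip
The lower bounds come from the next result, whose proof is deferred to Section~\ref{constr}.

\begin{proposition}\label{P}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with connected complement, and let $K$ be a weight. Let $0\le w\in C_c^\infty(\Omega)$ and $w(x_0)>0$. For $0<h<w(x_0)$, let $U_h(w)$ be the component of $\{w>h\}$ containing $x_0$. Then
\[
\Bigl(\int_0^{w(x_0)}\widehat K(|U_h(w)|)\,dh\Bigr)^2\le S_K(\Omega)\,\|\nabla w\|_2^2 .
\]
\end{proposition}

\emph{The lower bound for $n=2$.} A bounded simply connected planar domain has connected complement. Let $w$ be admissible for $\Lambda_{\rm con}(\Omega)$. There are $0\le w_k\in C_c^\infty(\Omega)$ converging to $w$ both in $H^1$ and locally uniformly. To find them, fix a cutoff $\chi\in C_c^\infty(\Omega;[0,1])$, and add $\chi$ times a mollification of $w$ to $1-\chi$ times a nonnegative $C_c^\infty$ approximation of $w$ in $H^1$. Then let the sets $\{\chi=1\}$ exhaust $\Omega$.

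Fix $x_0$ with $w(x_0)>0$, and let $0<h<w(x_0)$. The connected open set $\{w>h\}$ is exhausted by compact connected sets containing $x_0$, and each of these lies in $U_h(w_k)$ for large $k$. So $\liminf_k|U_h(w_k)|\ge\mu_w(h)$. Proposition~\ref{P} and Fatou's lemma give
\[
\Bigl(\int_0^{w(x_0)}\mu_w(h)^{1/2}dh\Bigr)^2\le\|\nabla w\|_2^2\sup_{u\in\U_c(\Omega)}\|\tau^u\|_\infty .
\]
Letting $w(x_0)\to\sup w$ proves (2).

\smallskip
\emph{The lower bound for $n\ge3$.} We show that $S_K(\Omega)\ge\Lambda_K(\Omega)$. The dimension enters through the fact that line segments have zero capacity.

Assume first that $\R^n\setminus\Omega$ is connected. Let $0\le w\in C_c^\infty(\Omega)$ and $0<\delta<M=\max w$. Cover the support of $w$ by finitely many balls in $\Omega$, on each of which $w$ oscillates by less than $\delta$. Join their centers by a connected finite union of segments $\Gamma\subset\Omega$, and pick $x_0\in\Gamma$. As $\Gamma$ has zero capacity, there is $0\le\zeta\in C_c^\infty(\Omega)$ with $\zeta\ge M$ on $\Gamma$ and $\|\nabla\zeta\|_2\le\delta$.

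For $0<h<M$ we have $\Gamma\subset U_h(w+\zeta)$. Any point where $w>h+\delta$ lies in a ball which meets $\Gamma$ and on which $w>h$. Hence $|U_h(w+\zeta)|\ge\mu_w(h+\delta)$, and Proposition~\ref{P} yields
\[
\Bigl(\int_\delta^M\widehat K(\mu_w(h))\,dh\Bigr)^2\le S_K(\Omega)\bigl(\|\nabla w\|_2+\delta\bigr)^2 .
\]
Letting $\delta\to0$ gives the claim.

Now let $\Omega$ be arbitrary and $w\in C_c^\infty(\Omega)$. Choose a smooth domain $D\subset\Omega$ containing the support of $w$. Its complement has finitely many components. Remove from $D$ one straight line through each bounded component, and call the result $\Omega'$. Then $\R^n\setminus\Omega'$ is connected. Since $n\ge3$, the set $\Omega'$ is connected and $w\in H^1_0(D)=H^1_0(\Omega')$. Therefore
\[
E_{\widehat K}(w)^2\le S_K(\Omega')\|\nabla w\|_2^2\le S_K(\Omega)\|\nabla w\|_2^2 .
\]
Together with \eqref{upper}, this proves that for $n\geq3$ and every weight $K$,
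\begin{equation}\label{allK}
\sup_{u\in\U(\Omega)}E_K(\tau^u)=S_K(\Omega)=\Lambda_K(\Omega).
\end{equation}
The choice $K=\mathbf 1_{(0,\infty)}$ is (1). \qed

\begin{remark}
If $K(s)=\int_0^sk$, then $E_K(w)=\int_0^\infty w^*k$, where $w^*$ is the decreasing rearrangement of $|w|$. By duality, \eqref{allK} gives for $n\ge3$ and $1\le p<\infty$
\begin{equation}\label{Lp}
\sup_{u\in\U(\Omega)}\|\tau^u\|_p=\sup_k\Lambda_K(\Omega),
\end{equation}
where $k\ge0$ runs over nonincreasing functions with $\|k\|_{L^{p'}(0,\infty)}=1$.
\end{remark}

\begin{remark}
In the plane one can have $S<\Lambda$. Let $\Omega_\eps$ consist of two unit discs at distance $2$ from each other, joined by a straight channel of width $\eps$. Let $w$ be the cone $1-r$ on one disc and $\delta(1-r)$ on the other. For small $\delta$ we have $N(w)\ge\sqrt\pi/2+c\delta$ with $c>0$, while $\|\nabla w\|_2^2=\pi(1+\delta^2)$. So $\inf_\eps\Lambda(\Omega_\eps)>1/4$.

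On the other hand, let $w$ be admissible for $\Lambda_{\rm con}(\Omega_\eps)$ with $\|\nabla w\|_2=1$. Then $w\le\sqrt\eps$ on some cross-section of the channel, so the connected set $\{w>\sqrt\eps\}$ has area at most $\pi+O(\eps)$. The isoperimetric inequality and the co-area formula give
\[
2\sqrt\pi\int_{\sqrt\eps}^\infty\mu_w^{1/2}\,dt\le\int_{\{w>\sqrt\eps\}}|\nabla w|\le\sqrt{\pi+O(\eps)} .
\]
Hence $S(\Omega_\eps)\le1/4+O(\sqrt\eps)$.
\end{remark}

\subsection{Proof of Theorem~\ref{T3}}

Let $\mathcal R$ be the set of nonnegative functions on $\Omega$ that are equimeasurable with $s\mapsto1/(2\sqrt s)$ on $(0,|\Omega|)$. The Hardy--Littlewood inequality $\int|\rho w|\le\int\rho^*w^*$ becomes an equality for a suitable rearrangement of $\rho$ \cite[Chapter 2]{BS}. Thus
\begin{equation}\label{dual}
N(w)=\int_0^{|\Omega|}\frac{w^*(s)}{2\sqrt s}\,ds=\max_{\rho\in\mathcal R}\int_\Omega\rho|w| ,
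\end{equation}
and $S(\Omega)\le\Lambda(\Omega)\le\sup_{\rho\in\mathcal R}\|\rho\|_{H^{-1}}^2$.

By scaling we may assume $\lambda_1(\Omega)=1$ when proving \eqref{logbound}. Split $\rho\in\mathcal R$ into $\rho_1=\min(\rho,1/2)$ and $\rho_2=\rho-\rho_1$. Then
\[
\|\rho_1\|_{H^{-1}}^2\le\|\rho_1\|_2^2\le\tfrac14(1+\log_+|\Omega|),\qquad 0\le\G\rho_1\le\tfrac12\tau^0 .
\]
For $1\le q<2$, the norm $\|\rho_2\|_q$ is bounded in terms of $q$ alone. Since $\lambda_1=1$, the Sobolev inequality in $\R^n$ gives $\|\eta\|_{2n/(n-1)}\le C\|\nabla\eta\|_2$ on $H^1_0(\Omega)$. Here and below $C$ depends only on $n$. Taking $q=2n/(n+1)$ we get $\|\rho_2\|_{H^{-1}}\le C$. By \eqref{vdb},
\[
\|\rho\|_{H^{-1}}^2=\|\rho_1\|_{H^{-1}}^2+2\int\rho_2\,\G\rho_1+\|\rho_2\|_{H^{-1}}^2\le\tfrac14\log_+|\Omega|+C,
\]
which is \eqref{logbound}. As $\lambda_1(\Omega_L)=\lambda_1(\omega)+\pi^2/(4L^2)$, the upper bound in \eqref{cyl} follows.

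For the lower bound, let $\varphi>0$ be the principal eigenfunction of $\omega$ with $\|\varphi\|_2=1$. Put $\ell=\log(1+L)$, assume $\ell\ge2$, and define
\[
w(x_1,y)=\bigl((1+|x_1|)^{-1/2}-(1+L)^{-1/2}\bigr)\varphi(y),\qquad
\rho(x_1,y)=\frac{\varphi(y)}{\sqrt{8|x_1|}} .
\]
Then $w\in H^1_0(\Omega_L)$ and $\|\nabla w\|_2^2\le2\lambda_1(\omega)\ell+\frac14$. Also $\mu_\rho(t)\le1/(4t^2)$, that is, $\rho^*(s)\le1/(2\sqrt s)$. Therefore
\[
N(w)\ge\int_{\Omega_L}\rho w\ge\frac{2\ell-4}{\sqrt8}.
\]
When $n=2$, the super-level sets of $w$ are star-shaped about the center of the rectangle. So Theorem~\ref{T2} applies in every dimension, and
\[
S(\Omega_L)\ge\frac{(\ell-2)^2}{4\lambda_1(\omega)\ell+1/2}=\frac{\log L}{4\lambda_1(\omega)}+O(1).
\]
This completes the proof. \qed

\section{Properties of the maximizer}\label{max}

By \cite[Proposition 2.1]{INRZ}, a $C^4$ planar stream function with one critical point which is optimal in the strong flow limit has a reparametrization $\phi$ solving
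\begin{equation}\label{nonlocal}
-2\Delta\phi(x)=1+|\nabla\phi(x)|^2\int_{\{\phi=\phi(x)\}}\frac{d\sigma}{|\nabla\phi|}
\Bigl(\int_{\{\phi=\phi(x)\}}|\nabla\phi|\,d\sigma\Bigr)^{-1}.
\end{equation}
The obstacle to solving this equation in \cite{INRZ} was a lack of compactness. In the variable $w$ of \eqref{Lambda}, compactness is supplied by Rellich's theorem. In view of \eqref{dual}, we are maximizing an energy over a class of rearrangements, and the next argument is in the spirit of Burton \cite{Bu}.

\begin{proposition}\label{exist}
In every bounded domain $\Omega\subset\R^n$, the supremum $\Lambda=\Lambda(\Omega)$ is attained. Let $w\ge0$ be a maximizer with $\|\nabla w\|_2^2=\Lambda$. Then its level sets have measure zero and
\begin{equation}\label{EL}
-\Delta w=\tfrac12\,\mu_w(w)^{-1/2}.
\end{equation}
The function $\phi=\int_0^w\mu_w(t)^{1/2}dt$ belongs to $H^1_0(\Omega)$, has $\|\phi\|_\infty=\Lambda$, and is a weak solution of
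\begin{equation}\label{weak}
-2\nabla\cdot\bigl(m^{-1/2}\nabla\phi\bigr)=m^{-1/2},\qquad m(x)=|\{\phi>\phi(x)\}| .
\end{equation}
\end{proposition}

\begin{proof}
The set $\mathcal R$ is bounded in $L^q$ for each $q<2$. By \eqref{dual}, $N$ is a continuous norm on $L^r(\Omega)$ for each $r>2$. The embedding $H^1_0\subset L^r$ is compact for $r$ close to $2$, so a maximizer exists, and its absolute value is another one. With our normalization, $N(w)=\Lambda$.

Let $\rho$ be any element of $\mathcal R$ attaining the maximum in \eqref{dual} for $w$. For all $\eta\in H^1_0(\Omega)$,
\[
2\int\rho\eta-\|\nabla\eta\|_2^2\le2\sqrt\Lambda\,\|\nabla\eta\|_2-\|\nabla\eta\|_2^2\le\Lambda,
\]
with equality at $\eta=w$. Hence $-\Delta w=\rho$. It follows that $w\in W^{2,q}_{\rm loc}$ for $1<q<2$, so $\Delta w=0$ a.e.\ on each level set of $w$. Since $\rho>0$, these sets are null.

Consequently $\mu_w$ is continuous and $\mu_w(w)$ is uniformly distributed on $(0,|\Omega|)$. The right side of \eqref{EL} thus belongs to $\mathcal R$. Being an increasing function of $w$, it attains the maximum in \eqref{dual}. This proves \eqref{EL}. The rest follows from $m=\mu_w(w)$, $\nabla\phi=m^{1/2}\nabla w$ and $\|\phi\|_\infty=N(w)$.
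\end{proof}

Equation \eqref{weak} is a divergence form of \eqref{nonlocal}, as the next proof shows. We say that $\Omega\subset\R^2$ is \emph{doubly Steiner symmetric} if $(x_1,x_2)\in\Omega$ implies $(sx_1,tx_2)\in\Omega$ for all $s,t\in[-1,1]$.

\begin{proposition}
Let $\Omega\subset\R^2$ be a bounded doubly Steiner symmetric domain. Then $S(\Omega)=\Lambda(\Omega)$. There is $\phi\in C(\overline\Omega)\cap C^\infty(\Omega\setminus\{0\})$, vanishing on $\partial\Omega$, such that $\nabla\phi\ne0$ and \eqref{nonlocal} holds in $\Omega\setminus\{0\}$, and $\phi(0)=\max\phi=S(\Omega)$.
\end{proposition}

\begin{proof}
Steiner symmetrization preserves $N$ and does not increase the Dirichlet integral. So in Proposition~\ref{exist} we may take $w$ even in each $x_i$ and nonincreasing in $|x_i|$. Let $\rho$ be the right side of \eqref{EL}. The domain is star-shaped, hence simply connected and regular. Since $\G$ maps $L^q$ boundedly into $L^\infty$ for $q>1$, the function $w$ is the uniform limit of $\G\min(\rho,k)\le k\tau^0$ as $k\to\infty$. Thus $w\in C(\overline\Omega)$ and $w=0$ on $\partial\Omega$. Its super-level sets are star-shaped, so $S=\Lambda_{\rm con}=\Lambda$ by Theorem~\ref{T2}.

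The function $\rho$ is also nonincreasing in $|x_i|$. Hence $-\partial_iw$ is nonnegative and weakly superharmonic in the connected set $\Omega\cap\{x_i>0\}$. It does not vanish identically there, since $w\ne0$, so it is locally bounded below by positive constants. It follows that $w<w(0)$ away from the origin. Then $\rho$ is continuous in $\Omega\setminus\{0\}$, and there $w$ is $C^1$ with $\nabla w\ne0$.

Suppose that $w\in C^k(\Omega\setminus\{0\})$ for some $k\ge1$. The level curves $\{w=t\}$, $0<t<w(0)$, are compact. Using $w$ as a local coordinate, we see that $\mu_w'(t)=-\int_{\{w=t\}}|\nabla w|^{-1}d\sigma$ is of class $C^{k-1}$. So $\rho\in C^k$, and $w\in C^{k+1}$ by Schauder theory. By induction, $w$ and $\phi$ are smooth in $\Omega\setminus\{0\}$.

There \eqref{weak} reads $-2\Delta\phi=1-\nabla\phi\cdot\nabla m/m$, and
\[
\nabla m(x)=-\nabla\phi(x)\int_{\{\phi=\phi(x)\}}\frac{d\sigma}{|\nabla\phi|}.
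\]
Integrating \eqref{EL} over $\{w>t\}$ gives $\int_{\{w=t\}}|\nabla w|\,d\sigma=\mu_w(t)^{1/2}$, that is, $\int_{\{\phi=\phi(x)\}}|\nabla\phi|\,d\sigma=m(x)$. These identities combine to give \eqref{nonlocal}.
\end{proof}

We make no claim about higher regularity of $\phi$ at the origin.

\section{Proof of Proposition~\ref{P}}\label{constr}

Rather than choose a flow and average along its trajectories, we prescribe the exit time and find the flow by duality. By \eqref{coerc}, it is enough to satisfy the equation up to an error that is small in $H^{-1}$, however large the flow may be. We do this one layer at a time. For $K=\mathbf 1_{(0,\infty)}$, the gain across a layer agrees with the planar Freidlin--Wentzell formula used in \cite{INRZ}.

\begin{lemma}\label{layer}
Let $V_a$ and $V_b$ be smooth bounded domains with $\overline{V_b}\subset V_a$, and let $A=V_a\setminus\overline{V_b}$. Suppose that $\overline A$ is diffeomorphic to $\Sigma\times[a,b]$, with $\Sigma$ a closed connected manifold. Suppose also that the second coordinate $w:\overline A\to[a,b]$ equals $a$ on $\partial V_a$ and $b$ on $\partial V_b$. Put
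\[
V_h=V_b\cup\{x\in\overline A:w(x)>h\},\qquad P(h)=\int_{\partial V_h}|\nabla w|\,d\sigma .
\]
Then
\[
S_K(V_a)\ge S_K(V_b)+\int_a^b\frac{\widehat K(|V_h|)^2}{P(h)}\,dh .
\]
\end{lemma}

\begin{proof}
Fix $u\in\U_c(V_b)$, extended by zero, and let $\tau_b$ solve \eqref{exit} in $V_b$. Define $\theta\in H^1_0(V_a)$ by
\[
\theta=\begin{cases}F(w)&\text{in }\overline A,\\ F(b)+\tau_b&\text{in }V_b,\end{cases}
\qquad F(h)=\int_a^h\frac{|V_t|}{P(t)}\,dt .
\]
It is smooth in $A$, and
\begin{equation}\label{gain}
E_K(\theta)=E_K(\tau_b)+\int_a^bK(|V_h|)F'(h)\,dh=E_K(\tau_b)+\int_a^b\frac{\widehat K(|V_h|)^2}{P(h)}\,dh .
\end{equation}

We claim that $1-\Lop_u\theta$ lies in the $H^{-1}(V_a)$ closure of the linear space
\[
Y=\{v\cdot\nabla\theta:v\in\U_c(A)\}.
\]
By the Hahn--Banach theorem, it suffices to show that $\langle\Lop_u\theta,\eta\rangle=\int\eta$ for each $\eta\in H^1_0(V_a)$ annihilating $Y$.

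For such $\eta$, \eqref{wedge} and $F'>0$ give $\nabla\eta\wedge\nabla w=0$ in $A$. In product coordinates, this says that the derivatives of $\eta$ along $\Sigma$ vanish. Since $\Sigma$ is connected, $\eta=f(w)$ in $A$ for some $f\in H^1(a,b)$. Taking traces, we find $f(a)=0$ and $\eta-f(b)\in H^1_0(V_b)$. Now use the co-area formula in $A$, the equation for $\tau_b$, and $\int_{V_b}u\cdot\nabla\tau_b=0$:
\begin{align*}
\langle\Lop_u\theta,\eta\rangle
&=\int_a^bF'f'P\,dh+\int_{V_b}\bigl(\nabla\tau_b\cdot\nabla\eta+(\eta-f(b))\,u\cdot\nabla\tau_b\bigr)\\
&=\int_a^bf'(h)|V_h|\,dh+\int_{V_b}(\eta-f(b))=\int_{V_a}\eta .
\end{align*}
The last equality is Fubini's theorem. This proves the claim.

Choose $v_k\in\U_c(A)$ with $v_k\cdot\nabla\theta\to1-\Lop_u\theta$ in $H^{-1}(V_a)$. Let $\tau_k$ be the expected exit time from $V_a$ for the flow $u+v_k\in\U_c(V_a)$. By \eqref{coerc},
\[
\|\nabla(\tau_k-\theta)\|_2\le\|\Lop_{u+v_k}(\tau_k-\theta)\|_{H^{-1}}
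=\|1-\Lop_u\theta-v_k\cdot\nabla\theta\|_{H^{-1}}\to0 .
\]
Lower semicontinuity gives $S_K(V_a)\ge E_K(\theta)$. The lemma follows from \eqref{gain} on taking the supremum over $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P}]
Let $J$ be the set of regular values of $w$ in $(0,w(x_0))$. It is open, and it has full measure by Sard's theorem. For $h\in J$, the set $U_h=U_h(w)$ is a smooth bounded domain. By the Jordan--Brouwer theorem, each component of $\partial U_h$ separates $\R^n$ into a bounded inside and an unbounded outside. Let $\Sigma_h$ be the outer component, the only one which has $U_h$ inside it, and let $V_h$ be its inside. Thus $V_h$ is $U_h$ with its holes filled, and $\partial V_h=\Sigma_h$ is connected.

The complement of $\Omega$ is connected, unbounded and disjoint from $\Sigma_h$. Hence $\overline{V_h}\subset\Omega$. If $h<h'$ belong to $J$, then $\Sigma_{h'}\subset U_h\subset V_h$, and the same reasoning gives $\overline{V_{h'}}\subset V_h$.

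Let $[a,b]\subset J$. The flow of $\nabla w/|\nabla w|^2$ identifies $\{a\le w\le b\}$ with $\{w=a\}\times[a,b]$. So for $a<h\le b$, the set $U_a\cap\{w>h\}$ is $U_a$ with a collar of its boundary removed. It is connected and contains $x_0$, so it equals $U_h$. Likewise, $V_h$ is $V_a$ with the collar of $\Sigma_a$ removed. Therefore Lemma~\ref{layer} applies to $V_a$ and $V_b$, with $P(h)=\int_{\Sigma_h}|\nabla w|\,d\sigma$.

Take finitely many disjoint compact intervals in $J$. We apply Lemma~\ref{layer} on each of them, and use the monotonicity of $S_K$ under inclusion across the gaps. Letting the intervals exhaust $J$, we obtain
\[
S_K(\Omega)\ge\int_J\frac{\widehat K(|V_h|)^2}{P(h)}\,dh .
\]
Finally, $|U_h|\le|V_h|$, and $\int_JP\,dh\le\|\nabla w\|_2^2$ by the co-area formula. The Cauchy--Schwarz inequality now gives
\[
\Bigl(\int_J\widehat K(|U_h|)\,dh\Bigr)^2
\le\int_J\frac{\widehat K(|V_h|)^2}{P(h)}\,dh\int_JP(h)\,dh
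\le S_K(\Omega)\|\nabla w\|_2^2 .\qedhere
\]
\end{proof}

\end{document}
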